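# Capacity-Approaching Protocols for Asymmetric Measurement-Device-Independent Quantum Key Distribution Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The users of a measurement-device-independent (MDI) quantum key distribution network usually see very different losses. Existing protocols balance the intensities that reach the untrusted relay, and they deliver a small fraction of the network's capacity. We show that asymmetry can be exploited instead. A near user's weak laser pulses serve as a secret local oscillator for a far user's Gaussian-modulated signal, and the relay uses only beam splitters and threshold detectors. As the asymmetry grows, the asymptotic key rate against general attacks tends to the single-repeater capacity if the far user sends squeezed states. With lasers alone it reaches half of that capacity. One near user can serve many far users at these rates simultaneously, without switches or memories.

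## I. Introduction

MDI-QKD [1] hands all detectors to an untrusted relay, Charles. Wang, Xu and Lo [2] adapted it to networks in which Alice's and Bob's channels have unequal transmittances $\eta_A\le\eta_B$. They chose the intensities separately for each user and basis, and showed that the resulting key rate scales as $\eta_A^2$ under strong asymmetry.

The ultimate limit is much higher. Put $C(\eta)=-\log_2(1-\eta)$, the secret-key capacity of a pure-loss channel [3]. Merging every node except user $i$ shows that simultaneous pairwise key rates, per round of one optical mode per user, obey

$$\sum_j R_{ij}\le C(\eta_i)\quad\text{for every user } i. \tag{1}$$

This holds even if Charles is an ideal quantum repeater. For one pair it is the single-repeater bound $C(\eta_A)\approx1.44\,\eta_A$.

Later work reached the linear scaling of Eq. (1), but not its value. Twin-field QKD [4,5], its asymmetric versions [6,7] and mode-pairing QKD [8] all give rates proportional to $\eta_A$. For phase-matching protocols over equal channels, the tight loss-only rate is $0.0714\,\eta_A$ [9]. With balanced arriving intensities and strong asymmetry this doubles, to about $0.10\,C(\eta_A)$. We show in Appendix F that no choice of intensities takes this family beyond $C(\eta_A)/4$.

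Three recent papers [10] combine single-click relays with weak Gaussian modulation at both ends, and report rates for equal channels. Continuous-variable MDI-QKD [11] comes close to point-to-point performance, but at long range it needs an almost lossless near link. The closest earlier scheme is that of Winnel *et al.* [12], in which a Gaussian-modulated signal interferes with part of a single photon from Bob, who also operates a trusted detector. They found that moving the relay towards Bob helps, and asked how the single-repeater bound can be approached without quantum memories.

Here we answer that question for strongly asymmetric channels, in a fully MDI setting. As $\eta_A/\eta_B\to0$, and however lossy the near link is, we obtain

$$\frac{R}{C(\eta_A)}\to1\ \ \text{(squeezed light at Alice)},\qquad \liminf\frac{R}{C(\eta_A)}\ge\frac12\ \ \text{(lasers only)}.$$

The first limit is optimal among all protocols. The second is five times the balanced phase-matching rate. Both extend to networks.

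The conceptual step is to give up the balancing of arriving intensities, which guides the designs of Refs. [2,6]. We make Bob's light much stronger than Alice's at the relay, so that the raw error rate approaches 50%.

Like twin-field QKD, and unlike Ref. [2], our protocol needs a common phase reference. All rates refer to infinite data and ideal error correction. Section II gives the protocol and the main theorems, Section III gives their consequences, and the appendices contain the proofs.

## II. Asymmetric Protocols

We consider far users $A_i$ and near users $B_j$. Honest channels are pure-loss, and their transmittances include the detector efficiency. Appendix G adds misalignment and dark counts. Security assumes nothing about the channels or the relay.

Choose link weights $w_{ij}\ge0$ and a mismatch parameter $x$ such that

$$\sum_j w_{ij}\le\eta_{A_i}\le x,\qquad \sum_i w_{ij}\le x\,\eta_{B_j}. \tag{2}$$

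For a single pair, $w=\eta_A$ and $x=\eta_A/\eta_B$.

### A. Concept

Each round has three steps.

1. **Preparation.** Each near user (Bob) sends the coherent state $|zb\rangle$, with $b>0$ and a uniform sign $z$. Each far user (Alice) sends a state from one of the two ensembles below and keeps its label $X$. Both ensembles average to the thermal state $\tau_N$ with mean photon number $N$.
   - *Laser:* $|\alpha\rangle$, where $\alpha$ has density $p_N(\alpha)=e^{-|\alpha|^2/N}/\pi N$.
   - *Squeezed:* a squeezed vacuum with $\mathrm{Var}(a+a^\dagger)=1/(2N+1)$, displaced by a real centred Gaussian amplitude of variance $N(N+1)/(2N+1)$.

   With small probability a user sends a coherent test state instead (Appendix A).

2. **Measurement.** Fixed splitters feed link $(i,j)$ with the light of $A_i$ at overall transmittance $w_{ij}$, and with that of $B_j$ at overall transmittance $w_{ij}/x$. Unused light is absorbed. Each link has a balanced beam splitter and threshold detectors $D_\pm$. The link succeeds with sign $s$ if $D_s$ clicks and no other detector on any link of these two users does. Charles announces the successes. The users discard a round in which two announced links share a user.

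3. **Key.** Bob's raw bit is $Y=sz$. Alice reconstructs Bob's string from her labels and his syndrome, and they apply verification and privacy amplification.

The following intuition motivates the design. Put $\gamma=b/\sqrt x$. The mean photon number at $D_s$ is

$$\tfrac12w\,|\alpha+Y\gamma|^2 .$$

When $\gamma^2\gg N$, clicks occur at rate about $w\gamma^2$, and each gives Bob a bit with bias about $2\,\mathrm{Re}\,\alpha/\gamma$. The information per round is then independent of $\gamma$ and equals that of a homodyne detector behind Alice's channel. Charles performs this measurement, but he cannot interpret its outcome without the sign $z$.

Bob's lost light does leak $z$, at a cost of about $w\gamma^2\,b^2\ln(1/b^2)$ per round. This is small compared with $w$ when $x\gamma^4\ln(1/x)\ll1$. Strong asymmetry allows both conditions on $\gamma$ to hold at once. The protocol then inherits the rates of point-to-point reverse reconciliation, which reach $C$ with squeezed states [13].

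### B. Parameter Optimization

Entropies are in nats, $h$ is the binary entropy, and $g(v)=(v+1)\ln(v+1)-v\ln v$.

The whole network shares two parameters, $n$ and $\gamma$. Near users set $b^2=x\gamma^2$. A far user sets $N=n/(1-t_An)$, where $t_A=\sum_jw_{ij}$. Define

$$m=n+\gamma^2,\qquad \theta=\frac nm,\qquad \vartheta=\frac{\sigma^2}{m},\qquad
\sigma^2=\begin{cases}n/2&\text{laser},\\ n(n+1)/(2n+1)&\text{squeezed},\end{cases}$$

$$v=n(1+\theta),\qquad u=n(1-\theta+2\theta^2),\qquad 2\nu+1=\sqrt{(1+2u)(1+2v)},$$

and

$$I_L=\frac12\ln\frac{1+2\vartheta}{1-2\vartheta+4\vartheta\theta}-6\vartheta^4,\qquad
\chi_U=g(v)-g(\nu)+\frac23\theta^3,$$

$$\Lambda=\frac{h(b^2)+h(\eta_{B_j}b^2)+b^2\ln2}{1-b^2}.$$

These three quantities bound Alice's information, Eve's information, and the cost of additional photons.

**Theorem I.** *Assume Eq. (2), $\gamma^2\ge3n>0$ and $b^2\le1/4$. Then all links simultaneously achieve, against general attacks, any rate in bits per round below*

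$$R_{ij}=\frac{(1-3b^2)\,m\,w_{ij}}{\ln2}\,\bigl(I_L-\chi_U-\Lambda\bigr). \tag{3}$$

**Theorem II.** *For small $x$, choose $n=(x\ln\frac1x)^{-1/5}$ and $\gamma^2=n^2-n$. Then*

$$R_{ij}=\frac{c\,w_{ij}}{\ln2}\left[1-O\!\left(\bigl(x\ln\tfrac1x\bigr)^{1/5}\right)\right], \tag{4}$$

*where $c=1$ for squeezed states and $c=\frac12$ for lasers. The implied constant is absolute. In particular, it depends neither on the near users' losses nor on the number of users.*

Theorem I is proved in Appendices A–D, and Theorem II in Appendix E.

## III. Analytical Results

**One pair.** Since $C(\eta_A)=\eta_A[1+O(x)]/\ln2$, Eq. (4) gives the limits stated in the Introduction. They include the "single-arm" configuration $\eta_B=1$, where the rate of Ref. [2] is quadratic in $\eta_A$.

Table I evaluates Eq. (3) at finite asymmetry. The squeezed protocol passes the ceiling $C/4$ of phase-matching protocols at 30 dB of asymmetry, using 3 dB of squeezing. The laser protocol passes it at 50 dB. At smaller asymmetry, balanced phase matching can be better than our laser bound.

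*Table I. Direct evaluation of Eq. (3) for one pair with $\eta_B=0.1$. The parameters are not optimized, and the last two columns are rounded down.*

| $x$ | $n$ | $\gamma^2$ | $\chi_U$ | $\Lambda$ | $I_L$, laser | $I_L$, squeezed | $R/C$, laser | $R/C$, squeezed |
|---|---|---|---|---|---|---|---|---|
| $10^{-2}$ | 1/4 | 3/4 | 0.08280 | 0.05594 | 0.17687 | 0.27965 | 0.03 | 0.13 |
| $10^{-3}$ | 1/2 | 3/2 | 0.10919 | 0.01379 | 0.17687 | 0.25563 | 0.10 | 0.26 |
| $10^{-4}$ | 1 | 7 | 0.07621 | 0.00702 | 0.10802 | 0.14355 | 0.19 | 0.48 |
| $10^{-5}$ | 2 | 18 | 0.07312 | 0.00208 | 0.08930 | 0.10704 | 0.28 | 0.63 |

**Networks with near and far users.** Suppose that $\sum_i\eta_{A_i}\le x\min_j\eta_{B_j}$. Take any rates $R^*_{ij}$ between far and near users that Eq. (1) allows. The weights $w_{ij}=\eta_{A_i}R^*_{ij}/C(\eta_{A_i})$ satisfy Eq. (2). With squeezed states, Theorem II therefore gives every $R^*_{ij}$ up to a factor that tends to 1. The passive relay asymptotically attains the entire capacity region for these keys.

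For comparison, suppose Bob's mode is switched among $k$ far users. Then the fractions $R_i/C(\eta_{A_i})$ sum to at most 1. Here their sum tends to $k$. Passive splitting and multiplexing are established in QKD networks [14]. What matters here is that splitting Bob's light costs no rate to leading order.

**Arbitrary networks.** If the users do not separate into near and far groups, the same relay can be combined with the encoding of Ref. [9].

**Theorem III.** *Let any number of users have arbitrary transmittances $\eta_i\le0.1$, and let $R^*_{ij}$ satisfy Eq. (1). Then identical laser sources and a fixed passive relay achieve $R^*_{ij}/23$ for all pairs simultaneously.*

The proof is in Appendix F.

## IV. Conclusion

Under strong channel asymmetry, beam splitters and untrusted threshold detectors can distribute key as fast as an ideal quantum repeater, to leading order. This raises the $\eta_A^2$ law of Ref. [2], and the small linear coefficients of later protocols, to the capacity. Lasers alone give half of it.

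The convergence in Eq. (4) is slow. Reaching the limit requires growing modulation and squeezing, together with reconciliation efficiency close to 1. We have not given a finite-size analysis, and we make no optimality claim for the laser constant or the exponent $1/5$.

## Appendix A: Security against General Attacks

Fix one link and treat Charles and all other users as part of Eve. A single-round attack is described by operators $F_\pm\ge0$, with $F_++F_-\le1$, for the two success announcements. Eve learns most by keeping $V_s|\psi\rangle$, where $|\psi\rangle$ is the two-mode input and $V_s^\dagger V_s=F_s$. Any other implementation follows from this one by a channel on her side [9]. Let

$$\Phi(F)=\sum_sQ_s\,H(Y|E,s),$$

where $Q_s$ is the probability of announcement $s$ when both users send signal states.

We use the following standard theorem [15]. Consider a permutation-invariant protocol with finitely many source states and announcements. Against general attacks, it achieves composable security at any rate below

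$$\Pr[\text{both send signals}]\,\Bigl(\inf_F\Phi(F)-\sum_sQ_sH(Y|X,s)\Bigr).$$

The infimum is over single-round attacks that reproduce the honest test statistics. The second term is evaluated for the honest devices. To apply the postselection version of this theorem, regard the two users' source-replacement registers as the sender's system, whose marginal is fixed. The announcement is the receiver's system.

**Finite alphabets.** Round the far users' displacements to finite grids that become finer and wider. The mean trace distance between the rounded and original states tends to zero. Since $Y$ is binary, conditional entropies of $Y$ are uniformly continuous, whatever the conditioning dimension [16]. Both honest terms therefore converge to their unrounded values. Fix a sufficiently good grid.

**Finite tests.** We adapt the coherent-state tomography of Ref. [9]. Let $\mathcal T_l$ be increasing finite sets of amplitudes whose union is dense in $\mathbb C$. Each user sends a test state from $\mathcal T_l$ with a positive probability that tends to zero as $l\to\infty$. These choices are disclosed after Charles's announcements.

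Let $F^{(l)}$ reproduce the honest statistics on $\mathcal T_l\times\mathcal T_l$. The set of attacks is compact in the weak operator topology. Any limit point of $F^{(l)}$ has the honest expectation values on a dense set of coherent states. These values determine a bounded operator, so the limit point is the honest pair of operators.

The functional $\Phi$ depends continuously on the finitely many matrix elements of $F_\pm$ between signal states. Hence $\inf\Phi$ tends to the honest value. For the honest devices, $Y$ is uniform and the two signs $s$ are equivalent. Thus a finite test set achieves any rate below

$$R=\frac{Q}{\ln2}\,[I(X{:}Y)-I(Y{:}E)], \tag{A1}$$

where $Q=Q_++Q_-$ and the informations are conditioned on $s=+$.

**Several links.** Each round of a user is kept for at most one link. In the analysis above we may give Eve the pair's data from all rounds not kept for their link, since this does not change $\Phi$. Their key is then secret even given every other key. Replacing the keys by ideal ones, one at a time, proves joint security with the errors added.

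## Appendix B: Reduction to Single-Photon Events

For the fixed link write $w=w_{ij}$, $t_A=\sum_{j'}w_{ij'}$ and $t_B=\sum_{i'}w_{i'j}/x$. Equation (2) gives $t_A\le x$, $t_B\le\eta_{B_j}$ and $w\gamma^2\le t_Bb^2$.

Silence of both detectors of a link projects both of its inputs onto the vacuum. The other users therefore contribute only a constant factor $P_0$, the probability that none of their photons enters a link of Alice or Bob. With $y=sz$, the honest devices are described by

$$V_s|\alpha,zb\rangle=\sqrt{P_0}\,e^{-(t_A|\alpha|^2+t_Bb^2)/2}\sum_{k\ge1}\frac{\delta^k}{\sqrt{k!}}\,|k\rangle\,|\sqrt{1-t_A}\,\alpha\rangle\,|\sqrt{1-t_B}\,zb\rangle, \tag{B1}$$

where $\delta=\sqrt{w/2}\,(\alpha+y\gamma)$. Eve holds all three output systems.

Call a success *good* if $k=1$ and Bob's lost mode is empty. Let $\chi_1$ be $I(Y{:}E)$ conditioned on a good success, and let $I_1$ be $I(X{:}Y)$ conditioned on $k=1$.

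**Lemma I.** *The rate (A1) is at least $(1-3b^2)\,wm\,(I_1-\chi_1-\Lambda)/\ln2$ whenever this expression is nonnegative.*

*Proof.* The event probabilities and Eve's states depend on Alice's ensemble only through $\tau_N$. We may therefore compute them with coherent states for both sources. Note that $p_N(\alpha)e^{-t_A|\alpha|^2}=(1-t_An)\,p_n(\alpha)$, and write $\mathbb E_n$ for the average over $p_n$.

Since $\mathbb E_n|\delta|^2=wm/2$, a good success has probability

$$Q_g=P_0\,(1-t_An)\,e^{-b^2}\,wm .$$

We have $t_An\le xn\le b^2/3\le1/12$. The other near users put at most $t_A\gamma^2\le b^2$ photons on average into Alice's links. The other far users put at most $xn/(1-xn)\le\frac4{11}b^2$ into Bob's. Markov's inequality gives $P_0\ge1-\frac{15}{11}b^2$, and so $Q_g\ge(1-3b^2)wm$.

Given success, let $\epsilon_1$ be the probability that $k\ge2$, and let $\epsilon\ge\epsilon_1$ be the probability that the success is not good. By the symmetry $\alpha\to-\alpha$, both events are independent of $Y$. A Gaussian integral gives

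$$\mathbb E_ne^{|\delta|^2}=\frac1{1-wn/2}\exp\frac{w\gamma^2/2}{1-wn/2}\le e^\kappa,\qquad \kappa=\frac{wm/2}{1-wn/2}.$$

Using $e^\kappa-1\le\kappa e^\kappa$,

$$1-\epsilon_1=\frac{wm/2}{\mathbb E_ne^{|\delta|^2}-1}\ge(1-wn/2)\,e^{-\kappa}\ge1-t_Bb^2, \tag{B2}$$

because $wn/2\le t_Bb^2/6$ and $\kappa\le0.7\,t_Bb^2$. It follows that $1-\epsilon=(1-\epsilon_1)e^{-(1-t_B)b^2}\ge1-b^2$.

Eve may hold superpositions of good and other events. Let $\mathcal P$ dephase her system between these two subspaces. For her conditional and average states,

$$S(\rho)\le S(\mathcal P\rho)\le S(\rho)+h(\epsilon).$$

Since $Y$ is one bit, this gives

$$I(Y{:}E)\le(1-\epsilon)\chi_1+\epsilon\ln2+h(\epsilon).$$

Let $G$ be the indicator of $k=1$. Then

$$I(X{:}Y)\ge I(X{:}Y|G)-H(G)\ge(1-\epsilon)I_1-h(\epsilon_1).$$

Insert both bounds into Eq. (A1). Then use $Q=Q_g/(1-\epsilon)$, $\epsilon\le b^2\le\frac14$ and $\epsilon_1\le\eta_{B_j}b^2$. ∎

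## Appendix C: Eve's Information

**Lemma II.** $\chi_1\le\chi_U$.

*Proof.* After a good success, Eve holds $|\sqrt{1-t_A}\,\alpha\rangle$, where $\alpha$ has density

$$f_y(\alpha)=p_n(\alpha)\,|\alpha+y\gamma|^2/m .$$

Giving her $|\alpha\rangle$ instead can only increase her information. Put $\rho_y=\int f_y(\alpha)\,|\alpha\rangle\langle\alpha|\,d^2\alpha$.

Under $f_y$ we have $\mathbb E\alpha=yn\gamma/m$, $\mathbb E|\alpha|^2=v$ and $\mathbb E\alpha^2=0$. The real and imaginary parts of $\alpha$ are thus uncorrelated, with variances $u/2$ and $v/2$. The average of $\rho_\pm$ has mean photon number $v$, so its entropy is at most $g(v)$. Also $S(\rho_-)=S(\rho_+)$.

We need a lower bound on $S(\rho_+)$, which is the opposite direction to the usual Gaussian extremality bound [17]. Let $f^G$ be the Gaussian density with the first and second moments of $f_+$. Let $\rho^G$ be the corresponding mixture of coherent states, a Gaussian state of entropy $g(\nu)$. The operator $\ln\rho^G$ is quadratic, and the moments of $\rho_+$ and $\rho^G$ agree. By data processing,

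$$g(\nu)-S(\rho_+)=D(\rho_+\|\rho^G)\le D(f_+\|f^G)=:\Delta .$$

It remains to show that $\Delta\le\frac23\theta^3$.

Since $\ln(f^G/p_n)$ is quadratic, $\Delta=D(f_+\|p_n)-D(f^G\|p_n)$. The second term is

$$D(f^G\|p_n)=\theta-\tfrac12\ln\frac{uv}{n^2}=\theta-\tfrac12\ln(1+\theta^2+2\theta^3).$$

For the first term, put $W=|\alpha+\gamma|^2/n$ and $\lambda=\gamma^2/n=\theta^{-1}-1\ge3$. Under $p_n$, $W$ is Gamma distributed with shape $K+1$, where $K$ is Poisson with mean $\lambda$.

Let $\psi$ be the digamma function, $E_1$ the exponential integral, and $T$ a unit exponential variable. Averaging over the phase of $\alpha$ gives

$$\mathbb E\psi(K+1)=\mathbb E\ln W=\mathbb E\ln\max(T,\lambda)=\ln\lambda+E_1(\lambda).$$

Using $\mathbb E[K\phi(K)]=\lambda\,\mathbb E\phi(K+1)$, we obtain

$$\mathbb E[W\ln W]=\mathbb E[(K+1)\psi(K+2)]=(1+\lambda)\,[\ln\lambda+E_1(\lambda)]+2-e^{-\lambda}.$$

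As $f_+/p_n=\theta W$, we have $D(f_+\|p_n)=\ln\theta+\theta\,\mathbb E[W\ln W]$. Therefore

$$\Delta=\Bigl[\theta+\ln(1-\theta)+\tfrac12\ln(1+\theta^2+2\theta^3)\Bigr]+\Bigl[E_1(\lambda)-\theta e^{-\lambda}\Bigr].$$

The first bracket is at most $\frac23\theta^3-\frac5{12}\theta^4$. This follows from the series for $\ln(1-\theta)$ and from $\ln(1+r)\le r-r^2/3$ on $[0,\frac12]$. For the second bracket,

$$e^\lambda E_1(\lambda)=\mathbb E\frac1{\lambda+T}=\theta+\theta^2\,\mathbb E\frac{(T-1)^2}{\lambda+T}\le\theta+\frac{\theta^2}\lambda .$$

That bracket is thus at most $\theta^4e^{-\lambda}(1+\lambda)^2/\lambda$, which is below $0.27\,\theta^4$ for $\lambda\ge3$. Hence $\Delta\le\frac23\theta^3$. ∎

## Appendix D: Alice's Information

**Lemma III.** $I_1\ge I_L$.

*Proof.* We first show that Alice can produce a real variable $\xi$ whose density, given $k=1$ and $Y=y$, is

$$q_y(\xi)=\varphi_\sigma(\xi)\,\frac{(\xi+y\gamma)^2+n-\sigma^2}{m}. \tag{D1}$$

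Here $\varphi_\sigma$ is the centred Gaussian density of variance $\sigma^2$. For lasers, take $\xi=\mathrm{Re}\,\alpha$ and integrate $f_y$ over $\mathrm{Im}\,\alpha$.

The squeezed ensemble is prepared by measuring $\hat X=A+A^\dagger$ on one mode of $|\Psi\rangle\propto\sum_l r^{l/2}|l,l\rangle$, where $r=N/(N+1)$. By Eq. (B1), the event $k=1$ applies $(1-t_A)^{a^\dagger a/2}(a+y\gamma)$ to the other mode, up to a constant. Since $a|\Psi\rangle=\sqrt r\,A^\dagger|\Psi\rangle$, the retained mode is left in the state

$$\frac1m(\sqrt r\,A^\dagger+y\gamma)\,\tau_{n'}\,(\sqrt r\,A+y\gamma),\qquad n'=(1-t_A)n,\quad r(n'+1)=n .$$

Put $\xi=\sqrt r\,(n'+1)\hat X/(2n'+1)$ and $\sigma_0^2=n(n'+1)/(2n'+1)$. In $\tau_{n'}$ we have $\langle A\hat X\rangle=\langle\hat XA^\dagger\rangle=\langle AA^\dagger\rangle=n'+1$. Wick's theorem then gives

$$\mathbb E\,e^{i\omega\xi}=e^{-\omega^2\sigma_0^2/2}\,\frac{(y\gamma+i\omega\sigma_0^2)^2+n}{m}.$$

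This is the characteristic function of (D1) with $\sigma_0$ in place of $\sigma$.

Since $n'\le n$, we have $\sigma_0\ge\sigma$. Under $\varphi_{\sigma_0}$, write $\xi$ as a sum of independent Gaussians of variances $\sigma^2$ and $\sigma_0^2-\sigma^2$. Alice samples the first summand from its conditional law given $\xi$. The result has density (D1).

Next, the average density $\bar q=(q_++q_-)/2$ has variance $\sigma^2(1+2\vartheta)$. Each $q_y$ has mean $2y\gamma\vartheta$ and variance $\sigma^2(1-2\vartheta+4\vartheta\theta)$. Let $\bar q^G$ be the centred Gaussian with the variance of $\bar q$. Bounding the entropy of $q_y$ by that of a Gaussian yields

$$I_1\ge\frac12\ln\frac{1+2\vartheta}{1-2\vartheta+4\vartheta\theta}-D(\bar q\|\bar q^G).$$

Finally, $D(\bar q\|\bar q^G)\le\int\bar q^2/\bar q^G-1$, and a Gaussian integral gives

$$\int\frac{\bar q^2}{\bar q^G}=\frac{1+10\vartheta+30\vartheta^2+20\vartheta^3-4\vartheta^4+24\vartheta^5}{(1+4\vartheta)^{5/2}}.$$

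By Taylor's theorem, the denominator is at least $1+10\vartheta+30\vartheta^2+20\vartheta^3-10\vartheta^4$. Hence $D(\bar q\|\bar q^G)\le6\vartheta^4(1+4\vartheta)^{-3/2}\le6\vartheta^4$. ∎

*Proof of Theorem I.* If the expression (3) is not positive, there is nothing to prove. Otherwise, combine Appendix A with Lemmas I–III. ∎

## Appendix E: Scaling of the Key Rate with Asymmetry

*Proof of Theorem II.* The stated choice gives $m=n^2$, $\theta=1/n$ and $x\le b^2\le n^2x$. The hypotheses of Theorem I hold for small $x$.

Since $\vartheta\le\theta$, expanding the logarithm gives $I_L=2\vartheta(1-\theta)+O(\theta^3)$. Now $2\sigma^2=n$ for lasers, and $2\sigma^2=n+\frac12+O(1/n)$ for squeezed states. In both cases,

$$mI_L=n-\tfrac32+c+O(1/n).$$

Next, $v=n+1$ and $u=n-1+2/n$, so $(2\nu+1)^2=(2n+1)^2+4+12/n$. Thus $\nu=n+\frac1{2n}+O(n^{-2})$. The average of $g'(t)=\ln(1+1/t)$ over $[\nu,v]$ is $n^{-1}-n^{-2}+O(n^{-3})$. Therefore

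$$m\chi_U=n^2\Bigl(1-\frac1{2n}\Bigr)\Bigl(\frac1n-\frac1{n^2}\Bigr)+O(1/n)=n-\tfrac32+O(1/n).$$

Finally, $m\Lambda=O(n^4x\ln\frac1x)$. Substitution into Eq. (3) gives

$$R_{ij}=\frac{w_{ij}}{\ln2}\left[c-O\!\left(\frac1n+n^4x\ln\frac1x\right)\right].$$

The stated value of $n$ makes the two error terms equal. ∎

## Appendix F: Binary Phase Encoding

### 1. Arbitrary networks

*Proof of Theorem III.* For $\eta\le0.1$ we have $C(\eta)\le1.521\,\eta$. Put $w_{ij}=R^*_{ij}/1.521$, so that $t_i=\sum_jw_{ij}\le\eta_i$. Feed link $(i,j)$ with transmittance $w=w_{ij}$ from both users. Every user sends $|\pm\sqrt\mu\rangle$ with $\mu=0.1146$. The success rule and Appendix A are unchanged.

One output port is always dark, so there are no bit errors. Here $P_0=e^{-\mu(t_i+t_j-2w)}$, and

$$Q=P_0\,e^{-\mu(t_i+t_j)}(e^{2\mu w}-1)\ge2\mu w\,e^{-0.4\mu}.$$

As in Eq. (B1), Eve's two conditional states are pure. Their overlap has modulus $e^{-2\mu(2-t_i-t_j)}e^{-2\mu w}\ge e^{-4\mu}$. With $h_2=h/\ln2$, Eq. (A1) gives

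$$R_{ij}\ge2\mu\Bigl[1-h_2\Bigl(\frac{1-e^{-4\mu}}2\Bigr)\Bigr]e^{-0.4\mu}\,w\ge0.068\,w\ge\frac{R^*_{ij}}{23}.\qquad∎$$

For a single pair with intensities $\mu$ and $x\mu$, the same calculation gives $R/\eta_A\to2\mu[1-h_2((1-e^{-2\mu})/2)]$ as $x\to0$. Its maximum is twice the symmetric value $0.0714$ of Ref. [9]. This is the balanced rate quoted in Section I.

### 2. A ceiling for phase-matching protocols

Suppose that, given the publicly disclosed settings, Alice sends $|\pm\alpha\rangle$ with equal probabilities in each key round. Suppose also that the relay measures round by round. This covers the protocols of Refs. [5,6,9], with any intensities.

Let Eve keep Alice's lost light $E$, and let $A'$ be the mode that arrives. Let $Z$ be Bob's data and $M$ the announcement. The key rate is at most $I(X{:}Z|ME)$ [18]. By the chain rule and data processing, this is at most

$$I(X{:}A'|E)=\Sigma(\mu)-\Sigma\bigl((1-\eta_A)\mu\bigr),\qquad \Sigma(\mu)=h\Bigl(\frac{1-e^{-2\mu}}2\Bigr),\quad\mu=|\alpha|^2 .$$

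With $t=e^{-2\mu}$, we have $\mu\Sigma'(\mu)=t\ln(1/t)\,\mathrm{artanh}\,t$. The bounds $\ln(1/t)\le(1-t)/\sqrt t$ and $\mathrm{artanh}\,t\le t/\sqrt{1-t^2}$ give

$$[\mu\Sigma'(\mu)]^2\le\frac{t^3(1-t)}{1+t}\le\frac1{16}.$$

The last step holds because

$$16t^4-16t^3+t+1=\bigl(4t^2-2t-\tfrac35\bigr)^2+\tfrac45\bigl(t-\tfrac78\bigr)^2+\tfrac{11}{400}.$$

Integrating over $\ln\mu$ bounds the key rate by $C(\eta_A)/4$ bits per round.

## Appendix G: Practical Imperfections

Consider one pair. Suppose each detector also receives a mismatched part of Alice's light, with transmittance $e_dw/2$ and $e_d\le1$. Then $t_A=(1+e_d)w$ and $x=w/\eta_B$. Let each detector also see Poissonian background counts of mean $p$.

Give Eve the additional photon-number registers. In Appendix B, replace the event $k=1$ by the event that there is exactly one count and that it comes from the matched mode. The states conditioned on this event keep their form, so Lemmas II and III still apply.

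In Eq. (B2), the exponent $|\delta|^2$ in the denominator becomes $U=|\delta|^2+e_dw|\alpha|^2/2+p$. Its mean is

$$\mathbb E_nU=\frac{wm}2(1+\zeta),\qquad \zeta=e_d\theta+\frac{2p}{wm}.$$

The same Gaussian integral gives $\mathbb E_ne^U\le\exp\{\mathbb E_nU/[1-(1+e_d)wn/2]\}$. For $\zeta\le\frac14$, it follows that $\epsilon_1,\epsilon\le\zeta+O(b^2)$ and $Q_g=wm[1-O(b^2)]$.

Take $\gamma^2=n^2-n$ and use the subadditivity of $h$. The relative loss in Eq. (4) becomes

$$O\!\left(\frac1n+n^4x\ln\frac1x+e_d\,n\ln\frac n{e_d}+\frac pw\ln\frac{wn^2}p\right).$$

For fixed small $e_d$, choose $n=(e_d\ln\frac1{e_d})^{-1/2}$. As $x\to0$ and $p/\eta_A\to0$, the protocol retains a fraction $1-O\bigl(\sqrt{e_d\ln(1/e_d)}\bigr)$ of $c\,C(\eta_A)$.
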